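\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{redrule}{Rule}
\newcommand{\TPE}{\textsc{Trivially Perfect Editing}}
\newcommand{\TPC}{\textsc{Trivially Perfect Completion}}
\newcommand{\TPD}{\textsc{Trivially Perfect Deletion}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\cross}{cr}

\title{A Linear Kernel for Trivially Perfect Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that \TPE, which asks whether $k$ edge additions and deletions can make a graph $\{P_4,C_4\}$-free, has a kernel with $O(k)$ vertices. The first polynomial kernel, due to Drange and Pilipczuk, had $O(k^7)$ vertices, and the best previous one, due to Dumas and Perez, had $O(k^2)$. Our kernel is an induced subgraph of the input with the same optimum. It is built around a constant-factor approximation algorithm, which we also provide. The method gives a linear kernel for \TPC{} as well.

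Both kernels can be written down with $O(k\log k)$ bits. For editing this is close to optimal, as $O(k^{1-\varepsilon})$ bits do not suffice unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.
\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a fixed class by changing at most $k$ adjacencies. One speaks of \emph{completion}, \emph{deletion} or \emph{editing}, according to whether edges may be added, removed, or both. If the class has finitely many forbidden induced subgraphs, all three variants are fixed-parameter tractable~\cite{Cai}. Kernelization is more delicate, because an edit that destroys one forbidden subgraph may create others. Kratsch and Wahlstr\"om~\cite{KW} gave the first evidence that polynomial kernels need not exist, and Cai and Cai~\cite{CC} showed that this behaviour is widespread.

Where polynomial kernels do exist, attention has turned to their size. Kernels with linearly many vertices are known for some classes with a flat structure, for instance for \textsc{Cluster Editing}~\cite{CaoChen} and \textsc{Split Completion}~\cite{BBCKP}. Recursively defined classes have been harder to handle. For \textsc{Cograph Editing}, the best known kernel has $O(k^2\log k)$ vertices~\cite{CPT}.

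\bigskip

This paper concerns trivially perfect graphs, the graphs with no induced $P_4$ or $C_4$. Nastos and Gao~\cite{NG} proposed them as a model of hierarchical communities, proved that \TPE{} is $\mathsf{NP}$-hard, and asked for a polynomial kernel. Drange and Pilipczuk~\cite{DP} found kernels with $O(k^7)$ vertices for all three variants; a cubic kernel for completion had been announced by Guo~\cite{Guo}. Dumas, Perez and Todinca~\cite{DPT} lowered the bound to $O(k^3)$ for all three variants. Quadratic kernels were then obtained by Bathie et al.~\cite{BBCKP} for completion, and by Dumas and Perez~\cite{DuP} for all three variants. To our knowledge these are the best bounds so far.

There is a natural reason for the quadratic bound. The analysis in~\cite{DuP} splits a yes-instance into $O(k)$ pieces and cuts each down to $O(k)$ vertices, so that no solution can affect a whole piece. To do better, one has to give different pieces different sizes, without knowing where an optimal solution spends its budget.

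\paragraph{Our contribution.}
Write $\opt(G)$ for the least number of modifications that make $G$ trivially perfect, in the variant under consideration.

\begin{theorem}\label{thm:edit}
\TPE{} has a kernel with $O(k)$ vertices. More precisely, given $G$, one can find in polynomial time an induced subgraph $G'$ with $\opt(G')=\opt(G)$ and $|V(G')|\le 21080\cdot\opt(G)$.
\end{theorem}

The second statement is tight up to the constant, as disjoint copies of $P_4$ show. We have not tried to optimize constants. The proof starts from an approximate solution, and we are not aware of an earlier constant-factor approximation for this problem.

\begin{theorem}\label{thm:apx}
\TPE{} has a deterministic polynomial-time $155$-approximation algorithm.
\end{theorem}

The approximate solution is described by a rooted forest. We keep a region of this forest only if it is small compared with the number of edits that the approximate solution makes \emph{in that region}. If an optimal solution disturbs a larger region, we restore the region without increasing the cost.

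For completion, a partial solution takes the place of the approximate one.

\begin{theorem}\label{thm:comp}
\TPC{} has a kernel with $O(k)$ vertices. More precisely, given $G$, one can find in polynomial time an induced subgraph $G'$ with $\opt(G')=\opt(G)$ and $|V(G')|\le 1088\cdot\opt(G)$.
\end{theorem}

Although these kernels may have quadratically many edges, they have short descriptions.

\begin{theorem}\label{thm:bits}
Instances of \TPE{} and of \TPC{} can be compressed in polynomial time to $O(k\log k)$ bits. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, instances of \TPE{} cannot be compressed to $O(k^{1-\varepsilon})$ bits for any $\varepsilon>0$.
\end{theorem}

We do not improve the quadratic kernel for \TPD; Section~\ref{sec:concl} explains the obstacle. We also make no use of the Exponential Time Hypothesis, whose refutation was recently announced (see~\cite{Tsur}).

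Several ideas come from earlier work. Our cells are relatives of the tassels and combs of~\cite{DP,DPT}. The use of unaffected vertices to expose structure is the theme of~\cite{DuP}, and Lemma~\ref{lem:shaft} is a local version of the shaft rule from that paper. Kernelizing around an approximate solution, with a crown-type argument for long edits, follows the spirit of Bessy et al.~\cite{Bessy}. Sorting by degree is borrowed from the ranking algorithm of Coppersmith, Fleischer and Rudra~\cite{CFR}. The dynamic program of Section~\ref{sec:comp} is in the tradition of~\cite{BT,DFPV}.

\section{Preliminaries}

\subsection{Graphs and complexity}

Graphs are finite and simple. The open and closed neighborhoods of $v$ are $N_G(v)$ and $N_G[v]$. Vertices with equal closed neighborhoods are \emph{true twins}. For graphs $G,H$ on the same vertex set, $G\triangle H$ is the set of pairs on which they differ. A pair \emph{touches} a set if it has an end in that set.

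A \emph{kernel} is a polynomial-time algorithm that maps an instance $(G,k)$ to an equivalent instance of the same problem whose size is bounded by a function of $k$. A \emph{compression} is defined in the same way, except that its output may be an instance of any fixed language.

\subsection{Trivially Perfect Graphs}

\paragraph{Forests.}
We always complete a rooted forest $T$ on $V$ to a tree by an auxiliary root $\rho\notin V$. Every vertex is its own ancestor and descendant. We write $T_v$ for the set of descendants of $v$, and $A(v)\subseteq V$ for its set of ancestors. The sets $A(v)$, including $A(\rho)=\emptyset$, are the \emph{root paths} of $T$.

Paths in $T$ run downwards. A subtree \emph{hangs from} a vertex of a path if its root is a child of that vertex and is not on the path. To \emph{attach} a forest below $v$, or below $A(v)$, is to make its roots children of $v$.

The graph $\cl(T)$ on $V$ joins any two distinct vertices of which one is an ancestor of the other, and we say that $T$ \emph{represents} $\cl(T)$. A graph is trivially perfect if and only if some rooted forest represents it~\cite{Wolk}. For $X\subseteq V$, let $T[X]$ be the forest on $X$ with the inherited ancestor relation. It represents $\cl(T)[X]$. The following facts are immediate.

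\begin{observation}\label{obs:basic}
Let $H=\cl(T)$.
\begin{enumerate}
\item[(a)] If $y\ne y'$ are non-adjacent, then $N_H[y]\cap N_H[y']$ is the root path $A(\lca(y,y'))$.
\item[(b)] If $N_H[y']\subsetneq N_H[y]$, then $y$ is an ancestor of $y'$. True twins can be exchanged in $T$ without changing $H$.
\item[(c)] $H$ remains trivially perfect if we add a true twin of a vertex, or a vertex whose neighborhood is a root path.
\end{enumerate}
\end{observation}

\paragraph{Computational problems.}
A \emph{solution} for $G$ is a trivially perfect graph $H$ on $V(G)$. In the completion variant, $H$ must also contain $G$. The \emph{cost} of $H$ is $|G\triangle H|$, the minimum cost is $\opt(G)$, and the question is whether $\opt(G)\le k$. Removing a vertex never increases $\opt$.

\section{A Kernel for \TPE}\label{sec:edit}

Section~\ref{sec:apx} proves Theorem~\ref{thm:apx}. In Section~\ref{sec:rules} we use the resulting forest to state two reduction rules, and we bound the size of an instance to which neither applies. Section~\ref{sec:repair} gives three ways of moving an optimal solution towards the approximate one, and Section~\ref{sec:safe} uses them to show that the rules are safe. Sections~\ref{sec:rules}--\ref{sec:safe} are written so that they cover completion too.

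\subsection{A constant-factor approximation}\label{sec:apx}

Name the vertices $1,\dots,n$ in order of non-increasing degree in $G$. Let $e_{uv}=1$ if $uv\in E(G)$, and $e_{uv}=0$ otherwise. Consider the linear program
\[
\min\sum_{u<v}|x_{uv}-e_{uv}|\quad\text{subject to}\quad x_{uv}\in[0,1],\qquad |x_{ab}-x_{ac}|\le 1-x_{bc}\quad(a<b<c).
\]

\begin{lemma}\label{lem:order}
The value of this program is at most $5\opt(G)$.
\end{lemma}
\begin{proof}
Let $H=\cl(T)$ be an optimal solution. Set $N_H[\rho]=V(G)$, $d(v)=|N_H[v]|$ and $g(v)=|N_G[v]|$. For every non-leaf $p$, including $\rho$, choose a \emph{heavy} child $h(p)$ with the largest value of $d$, and put
\[
m(p)=\tfrac12\bigl(d(p)+d(h(p))\bigr).
\]
Both $d$ and $m$ are non-increasing down the tree. Let $\ell(v)$ be the leaf reached from $v$ by following heavy children. Define $\delta(u,v)=m(\lca(\ell(u),\ell(v)))$, or $\delta(u,v)=-\infty$ if $\ell(u)=\ell(v)$. By the monotonicity of $m$, we have $\delta(a,c)\le\max\{\delta(a,b),\delta(b,c)\}$ for all $a,b,c$.

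Let $H'$ join $u<v$ exactly when $\delta(u,v)\le g(u)$. If $a<b<c$ and $bc\in E(H')$, then $\delta(b,c)\le g(b)\le g(a)$. Hence $ab\in E(H')$ if and only if $ac\in E(H')$. So the characteristic vector of $H'$ is feasible. We charge each pair of $H\triangle H'$ to one of its ends.

Suppose $uv\in E(H)\setminus E(H')$, where $u$ is an ancestor of $v$. Then $\delta(u,v)>\max\{g(u),g(v)\}$. Thus the path from $u$ to $v$ leaves the path from $u$ to $\ell(u)$ at a vertex $p$ with $m(p)>g(u)$. Charge the pair to $u$. For fixed $u$, take the lowest $p$ arising in this way. All the vertices $v$ lie in $N_H[u]\setminus N_H[h(p)]$, so their number is at most
\[
d(u)-d(h(p))\le 2(d(u)-m(p))\le 2(d(u)-g(u)).
\]

Suppose $uv\in E(H')\setminus E(H)$, where $u<v$. Then $p=\lca(u,v)$ satisfies $m(p)\le g(u)$. Charge the pair to $u$. For fixed $u$, take the highest such $p$. All the vertices $v$ lie in $N_H[p]\setminus N_H[u]$. As $d(h(p))\ge d(u)$, their number is at most
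\[
d(p)-d(u)\le 2(m(p)-d(u))\le 2(g(u)-d(u)).
\]

Therefore $|H\triangle H'|\le 2\sum_u|d(u)-g(u)|\le4\opt(G)$, and so $|G\triangle H'|\le5\opt(G)$.
\end{proof}

\begin{lemma}\label{lem:round}
Given a feasible point $x$ of value $\Lambda$, one can find in polynomial time a forest $T$ with $|G\triangle\cl(T)|\le31\Lambda$.
\end{lemma}
\begin{proof}
We process $u=n,\dots,1$, maintaining a forest on the processed vertices. Let $L$ be the union of the current trees whose root $r$ has $x_{ur}>2/3$. If $\sum_{y\in L}(1-x_{uy})\le|L|/6$, then $u$ \emph{accepts} and becomes the parent of these roots. Otherwise $u$ becomes an isolated root.

The set $T_u$ never changes afterwards. Ancestors have smaller names than their descendants, and
\begin{enumerate}
\item[(i)] $x_{pc}>2/3$ whenever $p$ is the parent of $c$;
\item[(ii)] $\sum_{y\in T_r\setminus\{r\}}(1-x_{ry})\le|T_r|/6$ for every $r$.
\end{enumerate}

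Fix $u$. For $y>u$, let $f(y)=x_{uy}$ and $\varphi(y)=\min\{f(y),1-f(y)\}$. Let $\Lambda_u=\sum_{y>u}|f(y)-e_{uy}|$, so that $\sum_{y>u}\varphi(y)\le\Lambda_u$. The constraints give $|f(r)-f(y)|\le1-x_{ry}$ for $u<r<y$.

Call $r>u$ \emph{undecided} if $1/3\le f(r)\le2/3$. For such $r$, (ii) yields $\sum_{y\in T_r}\varphi(y)\ge|T_r|/3-|T_r|/6$. The union $X$ of the sets $T_r$ over all undecided $r$ is a disjoint union of some of them, so $|X|\le6\sum_{y\in X}\varphi(y)$.

Now let $y\notin X$. By (i), $f$ changes by less than $1/3$ from parent to child. Hence the values of $f$ on the current ancestors of $y$ are all above $2/3$ or all below $1/3$. It follows that $|\mathbf 1_L(y)-f(y)|=\varphi(y)$. Consequently
\[
E_u:=\sum_{y>u}|\mathbf 1_L(y)-f(y)|\le6\Lambda_u.
\]

If $u$ accepts, at most $\Lambda_u+E_u\le7\Lambda_u$ pairs $uy$ with $y>u$ are edited. Otherwise $\sum_{y\in L}f(y)<5\sum_{y\in L}(1-f(y))$, and the number of such pairs is at most $\Lambda_u+\sum_{y>u}f(y)\le\Lambda_u+5E_u\le31\Lambda_u$. Summing over $u$ finishes the proof.
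\end{proof}

Lemmas~\ref{lem:order} and~\ref{lem:round} prove Theorem~\ref{thm:apx}.

\subsection{The reduction rules}\label{sec:rules}

From now on $V=V(G)$. The rules use a solution that may be unfinished near the leaves.

\begin{definition}
A \emph{sketch} of $G$ is a rooted forest $T$ on $V$ together with a set $B\subseteq V$ of \emph{blank} vertices that is closed under taking descendants. For editing we require $B=\emptyset$. For completion we require that $\cl(T)$ contains $G$. The vertex sets of the trees of $T[B]$ are the \emph{blocks}. The \emph{errors} are the pairs of $G\triangle\cl(T)$ that do not lie inside a block, and $F$ is the set of errors.
\end{definition}

\begin{proposition}\label{prop:main}
Given $G$ and a sketch, one can find in polynomial time an induced subgraph $G'$ with $\opt(G')=\opt(G)$ and $|V(G')|\le136|F|+4|B|$.
\end{proposition}

For $S\subseteq V$, let $w(S)$ be the sum, over $v\in S$, of the number of errors containing $v$. Thus $w(V)=2|F|$, and at most $w(S)$ errors touch $S$.

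\begin{definition}
A \emph{cell} $(S,P,Z)$ has a \emph{top} $a\in V\setminus B$, a \emph{spine} $P$, and \emph{teeth} $Z=S\setminus P$. The spine is the path from $a$ to a \emph{bottom} $b\in T_a\setminus B$. The cell is either
\begin{itemize}
\item \emph{closed}, with $S=T_a$, in which case we also allow $P=\emptyset$; or
\item \emph{open}, with $S=T_a\setminus(T_b\setminus\{b\})$.
\end{itemize}
A pair \emph{crosses} an open cell if it has one end in $T_b\setminus\{b\}$ and the other in $V\setminus T_a$. No pair crosses a closed cell. A cell is \emph{loose} if $|Z\setminus B|\le4w(S)$.
\end{definition}

Let $M$ be the union of $B$ and the teeth of all loose cells. There are $O(|V|^2)$ cells, so $M$ can be computed in polynomial time. The teeth of a cell are closed under taking descendants, and hence so is $M$. We call $K=V\setminus M$ the \emph{trunk}.

\begin{lemma}\label{lem:cover}
$|M\setminus B|\le24|F|$.
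\end{lemma}
\begin{proof}
Take an inclusion-minimal family of loose cells whose teeth cover $M\setminus B$. We show that each vertex $x$ lies in $S$ for at most three members. Then $|M\setminus B|\le4\cdot3\,w(V)=24|F|$.

Let $(S_i,P_i,Z_i)$, with top $a_i$ and bottom $b_i$, be the members with $x\in S_i$, and let $Z^*=\bigcup_iZ_i$. By minimality, it suffices to cover $Z^*$ with three of the sets $Z_i$. We use the following fact.
\begin{quote}
$(*)$ If cell $j$ is open, $b_j\notin Z^*$, and $Z_i$ meets $T_{b_j}$, then $b_j\in P_i$.
\end{quote}
Indeed, $a_i$ is an ancestor of $x\in S_j$, so it is not a proper descendant of $b_j$. As $T_{a_i}$ meets $T_{b_j}$, we get $b_j\in T_{a_i}$. If $b_j\notin S_i$, then $T_{b_j}$ would avoid $S_i$. Hence $b_j\in S_i\setminus Z_i=P_i$.

All tops are ancestors of $x$. Let $a_1$ be the highest, so that $Z^*\subseteq T_{a_1}$. If $Z^*$ meets $P_1$, then any $Z_i$ containing the first vertex of $P_1\cap Z^*$ contains all of $Z^*\setminus Z_1$, and we are done. So assume that $Z^*$ avoids $P_1$ and that $Z^*\ne Z_1$. Then cell~1 is open and $Z^*\setminus Z_1\subseteq T_{b_1}$.

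By $(*)$, every cell whose teeth meet $T_{b_1}$ has $b_1$ on its spine. Let cell~2 be such a cell with the deepest bottom. If $Z^*$ meets the path from $b_1$ to $b_2$, one more cell suffices, as before. Otherwise $Z^*\setminus(Z_1\cup Z_2)\subseteq T_{b_2}\setminus\{b_2\}$. If $Z^*\setminus(Z_1\cup Z_2)$ is nonempty, then cell~2 is open and the teeth of some cell meet $T_{b_2}$. By $(*)$ and the choice of cell~2, that cell has bottom $b_2$. It must therefore be closed, and its teeth contain $T_{b_2}\setminus\{b_2\}$.
\end{proof}

\begin{redrule}\label{rule:leaf}
If a leaf $z$ of $T$ belongs to the trunk, remove $z$.
\end{redrule}

The second rule shortens long paths of the trunk. A \emph{junction} is $\rho$ or a vertex with at least two children in $K$. Cutting all tree edges from junctions to their children splits $K$ into paths, called \emph{segments}.

Each segment $P$ is the spine of a cell. We take this cell to be open if the last vertex of $P$ is a junction, and closed otherwise, and we denote its vertex set by $S_P$. As $S_P$ consists of $P$ and of subtrees of $M$ hanging from $P$, the sets $S_P$ are pairwise disjoint.

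For a family $\mathcal C$ of segments, let $\cross(\mathcal C)$ be the number of errors that cross the cell of at least one member. Fix $\mathcal C$ maximizing
\[
\Phi(\mathcal C)=\sum_{P\in\mathcal C}\bigl(|P|-1-4w(S_P)\bigr)-4\cross(\mathcal C).
\]
This is a maximum-weight closure problem, in which choosing a segment forces us to pay for the errors crossing its cell. It is solved by one minimum cut computation~\cite{Picard}.

For a subpath $J$ of $P\in\mathcal C$, let $\omega(J)$ be the value of $w$ on $J$ together with the subtrees in $S_P\setminus P$ that hang from $J$. In each $P\in\mathcal C$ we \emph{mark}
\begin{itemize}
\item the first $4w(S_P)$ and the last $4w(S_P)$ vertices, and
\item all vertices of every subpath $J$ with $|J|\le5\omega(J)$.
\end{itemize}

\begin{redrule}\label{rule:twin}
If $y$ is an unmarked vertex of a segment $P\in\mathcal C$, and the parent $z$ of $y$ lies in $P$ and has no other child, remove $z$.
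\end{redrule}

\begin{lemma}\label{lem:size}
If neither rule applies, then $|V|\le136|F|+4|B|$.
\end{lemma}
\begin{proof}
If a segment does not end in a junction, then its last vertex has a child in $M$, since Rule~\ref{rule:leaf} does not apply. Such segments form at least half of all segments. So there are at most $2|M|$ segments.

Comparing $\mathcal C$ with the family of all segments gives
\[
\sum_{P\notin\mathcal C}|P|\le\sum_{P\notin\mathcal C}\bigl(1+4w(S_P)\bigr)+4|F|.
\]

Let $P\in\mathcal C$. A minimal family of subpaths with a given union covers each vertex at most twice. Hence $P$ has at most $8w(S_P)+10w(S_P)$ marked vertices. Since Rule~\ref{rule:twin} does not apply, an unmarked vertex is either the first vertex of $P$, or its parent lies in $P$ and has a child in $M$. Over all segments, the latter happens at most $|M|$ times.

Altogether $|K|\le2|M|+18w(V)+4|F|+|M|$. By Lemma~\ref{lem:cover}, $|V|\le4|M|+40|F|\le4|B|+136|F|$.
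\end{proof}

\subsection{Repairing an optimal solution}\label{sec:repair}

Let $z$ be the vertex removed by one of the rules. It is not blank, it has at most one child, and it has no blank child. For $X\subseteq V$, write $X^-=X\setminus\{z\}$.

Fix an optimal solution for $G-z$. Rearrange $T$ inside each block so that it represents this solution there, attaching the new roots to the former parent of the block. This changes neither the errors, nor the cells, nor the marking. Put $H=\cl(T)-z$, which is a solution for $G-z$.

Among the optimal solutions for $G-z$ that agree with $H$ inside every block, choose $H^*=\cl(T^*)$ so that $\Delta=H\triangle H^*$ is smallest. The symbols $T_v$ and $A(v)$, and words such as ``parent'', refer to $T$ unless we say otherwise.

A vertex is \emph{affected} if it lies in a pair of $\Delta$. It is \emph{intact} if it belongs to $V^-\setminus B$ and is not affected. A vertex $p$ is \emph{certified} if $p=\rho$ or if two distinct children of $p$ have intact descendants. Observation~\ref{obs:basic}(a), applied to two such descendants, gives the following.

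\begin{observation}\label{obs:cert}
If $p$ is certified and $T'$ is a forest on $V^-$ with $H\triangle\cl(T')\subseteq\Delta$, then $A(p)^-$ is a root path of $T'$.
\end{observation}

The next lemma is our only use of the choice of $H^*$.

\begin{lemma}\label{lem:exchange}
Let $H'$ be a trivially perfect graph on $V^-$, and let $\Delta'=H\triangle H'$. For completion, assume that $\Delta'\subseteq\Delta$. Suppose that
\[
|\Delta|-|\Delta'|\ge t/2,\qquad|F\cap(\Delta\setminus\Delta')|\le\lambda,\qquad t\ge4\lambda.
\]
Then $H'$ is an optimal solution for $G-z$, and $t=0$.
\end{lemma}
\begin{proof}
For completion, $H'$ agrees with $H$ or with $H^*$ on each pair. So in both variants $H'$ is a solution that agrees with $H$ inside the blocks. Changing $H$ on a pair that is not inside a block lowers the cost by one if the pair is an error, and raises it by one otherwise. Thus the cost of $H'$ minus the cost of $H^*$ equals
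\[
|\Delta'|-|\Delta|+2|F\cap\Delta|-2|F\cap\Delta'|\le-t/2+2\lambda\le0.
\]
Hence $H'$ is optimal. The choice of $H^*$ gives $|\Delta'|\ge|\Delta|$, so $t=0$.
\end{proof}

In all applications, $t$ is the number of affected vertices in some set $X$, and $|\Delta|-|\Delta'|$ is at least the number of pairs of $\Delta$ touching $X$. The first inequality is then automatic.

The first repair restores whole cells.

\begin{lemma}\label{lem:splice}
Consider a family of cells such that the parent of each top is certified. Obtain $\Delta'$ from $\Delta$ by discarding every pair that touches $S$ or crosses $(S,P,Z)$, for some cell $(S,P,Z)$ of the family. Then there is a forest $T'$ with $H\triangle\cl(T')=\Delta'$. If the family is a single cell with top $a$, then $A(v)^-$ is a root path of $T'$ for all $v\in S$ and for the parent $v$ of $a$.
\end{lemma}
\begin{proof}
We treat the cells one at a time, starting from $T^*$. Let $T^\circ$ be the current forest, and let $p$ be the parent of the top $a$ of the next cell. By Observation~\ref{obs:cert}, $A(p)^-$ is a root path of $T^\circ[V^-\setminus T_a]$. Attach $T[S^-]$ below it. If the cell is open, also attach $T^\circ[T_b^-\setminus\{b\}]$ below $A(b)^-$. The new graph agrees with $H$ on the pairs that touch $S$ or cross the cell, and with $\cl(T^\circ)$ on all other pairs.
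\end{proof}

Many errors may cross a cell, so this repair can be expensive. The second repair restores only the teeth and does not pay for crossing errors.

\begin{lemma}\label{lem:teeth}
Let $(S,P,Z)$ be an open cell whose bottom $b$ is certified, as is the parent $p$ of its top. There is a forest $T'$ on $V^-$ such that, with $\Delta'=H\triangle\cl(T')$,
\begin{enumerate}
\item[(a)] $A(v)^-$ is a root path of $T'$ for all $v\in S$;
\item[(b)] $|\Delta|-|\Delta'|$ is at least the number of pairs of $\Delta$ touching $Z$;
\item[(c)] every error in $\Delta\setminus\Delta'$ touches $S$;
\item[(d)] for completion, $\Delta'\subseteq\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $b$ has at least two children, $b\ne z$. Both $U=A(p)^-$ and $U\cup P^-$ are root paths of $T^*$. So in $T^*[V^-\setminus Z]$ the set $P^-$ is a path directly below $U$, though perhaps in the wrong order.

In this forest, call a subtree a \emph{stray} if it hangs from a vertex of $P^-$ other than the last one. A vertex of a stray is \emph{low} if it lies in $T_b$, and \emph{high} otherwise. In $H$, low vertices are adjacent to all of $P^-$, and high vertices to none of it.

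Detach the strays, and replace the path $P^-$ by $T[S^-]$, attached below $U$. The subtrees that hung from the last vertex of the path are now attached below $b$. It remains to put the strays back.

\emph{Editing.} Suppose a stray has $l$ low and $h$ high vertices, each adjacent in $H^*$ to $j$ vertices of $P^-$. The number of pairs of $\Delta$ between the stray and $P^-$ is
\[
hj+l(|P^-|-j)\ge\min\{l,h\}\,|P^-|.
\]
Attach the stray below $b$ if $l\ge h$, and below $U$ otherwise. Exactly $\min\{l,h\}\,|P^-|$ pairs of $\Delta'$ then lie between the stray and $P^-$.

\emph{Completion.} Split each stray into the forests induced by its low and by its high vertices. Attach the former below $b$ and the latter below $U$. All pairs between the stray and $P^-$ now agree with $H$. We have also removed the edges between low and high vertices of the stray. These pairs are non-edges of $H$, and hence of $G$, so they belong to $\Delta$ and are not errors.

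In both cases, all pairs touching $Z$ now agree with $H$, and no pairs other than those discussed have changed. This gives (a)--(d).
\end{proof}

The third repair restores a path between two intact vertices.

\begin{lemma}\label{lem:shaft}
Let $y_0$ and $y_1$ be intact, with $y_0$ a proper ancestor of $y_1$. Let $I$ be the set of vertices of $V^-$ strictly between them, and let $R=N_H[y_0]\setminus N_H[y_1]$. There is a trivially perfect graph $H'$ on $V^-$ such that $\Delta'=H\triangle H'$ is contained in $\Delta$, no pair of $\Delta'$ touches $I$, and every pair of $\Delta\setminus\Delta'$ touches $I\cup R$.
\end{lemma}
\begin{proof}
We may assume that $I\neq\emptyset$. Both $y_0$ and $y_1$ have the same neighborhoods in $H^*$ as in $H$. By Observation~\ref{obs:basic}(b), we may assume that $y_0$ is above $y_1$ in $T^*$. Then $R$ consists of the subtrees of $T^*$ that hang from the path from $y_0$ to $y_1$ at vertices other than $y_1$.

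Put $S=I\cup R$. In $T^*[V^-\setminus S]$ the path from $y_0$ to $y_1$ does not branch before $y_1$. So we may reorder its interior $Q$, without changing the graph, so that $Q\cap A(y_0)$ comes first. Let $q$ be the last vertex of $\{y_0\}\cup(Q\cap A(y_0))$ on the reordered path, and let $q'$ be the next vertex. Attach $T[S]$ below $q$, and make $q'$ a child of the last vertex of $I$. Let $H'$ be the graph represented by this forest.

This graph agrees with $H^*$ outside $S$ and with $H$ inside $S$. For $v\in I$,
\[
N_{H'}(v)\setminus S=N_{H^*}[y_1]\setminus S=N_H[y_1]\setminus S=N_H(v)\setminus S.
\]

Finally, let $r\in R$, and let $X$ be the set of $T^*$-ancestors of $y_0$ outside $S$. Outside $S$, the neighborhood of $r$ is $A(y_0)^-$ in $H$ and $X\cup(Q\cap A(y_0))$ in $H'$. In $H^*$ it contains $X$ and is contained in $X\cup Q$. So $H'$ agrees with $H^*$ on the pairs from $r$ to vertices outside $S\cup Q$, and with $H$ on the pairs from $r$ to $Q$. Hence $\Delta'\subseteq\Delta$.
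\end{proof}

\subsection{Safeness of the rules}\label{sec:safe}

We keep the notation of Section~\ref{sec:repair}.

\begin{lemma}\label{lem:anchor}
Suppose that $v\in K$ has no intact descendant. Then $v=z$, this vertex is a leaf, and $\opt(G)=\opt(G-z)$.
\end{lemma}
\begin{proof}
We first find a cell whose teeth contain $v$ but no intact vertex. Let $W$ be the set of vertices with an intact descendant. Let $a_0\in V$ be the highest ancestor of $v$ outside $W$, and let $p$ be its parent. If $p$ is certified, take the closed cell with top $a_0$ and empty spine.

Otherwise $p\in W$. Let $a$ be the highest vertex such that the path from $a$ to $p$ contains no certified vertex. An uncertified vertex has at most one child in $W$. Follow these children down from $p$ until reaching a vertex $b$ that is certified or has no child in $W$. Take the cell with top $a$ and bottom $b$, open in the first case and closed in the second.

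In every case the cell $(S,P,Z)$ satisfies $T_v\subseteq Z$, the set $Z$ has no intact vertex, and the parent of the top is certified. Since $v\notin M$, the cell is not loose. So the number $t$ of affected vertices in $Z$ satisfies
\[
t\ge|Z\setminus B|-1\ge4w(S).
\]
Repair the cell by Lemma~\ref{lem:splice} if it is closed, and by Lemma~\ref{lem:teeth} if it is open. Lemma~\ref{lem:exchange}, with $\lambda=w(S)$, shows that the resulting graph $\cl(T')$ is optimal and that $t=0$.

Hence $Z\setminus B=\{z\}$ and $w(S)=0$. It follows that $v=z$, that $z$ is a leaf, and that $z$ is in no error. So $N_G(z)$ is the root path in $T$ of the parent of $z$. This is also a root path of $T'$. By Observation~\ref{obs:basic}(c), we can add $z$ to $\cl(T')$ at no cost.
\end{proof}

\begin{lemma}\label{lem:safe}
Rules~\ref{rule:leaf} and~\ref{rule:twin} preserve the optimum.
\end{lemma}
\begin{proof}
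For Rule~\ref{rule:leaf}, apply Lemma~\ref{lem:anchor} with $v=z$.

Consider Rule~\ref{rule:twin}, applied to $y$ and its parent $z$. Now $z$ is not a leaf. By Lemma~\ref{lem:anchor}, every trunk vertex has an intact descendant, so every junction is certified. In particular, Lemma~\ref{lem:splice} applies to the cells of any family of segments.

\begin{claim}\label{cl:cross}
If a segment contains an intact vertex, then no pair of $\Delta$ crosses its cell.
\end{claim}
\begin{proof}
Let the segment $P$ run from $a$ to a junction $b$, and let $u\in P$ be intact. Let $p$ be the parent of $a$, and put $U=A(p)^-$. As $p$ and $b$ are certified, $P^-$ is a path of $T^*$ directly below the root path $U$.

Any $x\in T_b^-\setminus\{b\}$ is adjacent to $u$ in $H^*$ and is not in $U\cup P^-$. So it is a descendant of $u$ in $T^*$. Therefore
\[
U\subseteq N_{H^*}[x]\subseteq N_{H^*}[u]=N_H[u]\subseteq U\cup T_a.
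\]
Thus the neighborhood of $x$ outside $T_a$ is $U$, in $H^*$ as in $H$.
\end{proof}

\begin{claim}\label{cl:intact}
Every segment in $\mathcal C$ contains an intact vertex.
\end{claim}
\begin{proof}
Let $\mathcal T\subseteq\mathcal C$ consist of the segments that do not, and apply Lemma~\ref{lem:splice} to their cells. These segments contain $t=\sum_{P\in\mathcal T}|P^-|$ affected vertices. By Claim~\ref{cl:cross}, no pair of $\Delta$ crosses the cell of a segment in $\mathcal C\setminus\mathcal T$. So the number of discarded errors is at most
\[
\lambda=\sum_{P\in\mathcal T}w(S_P)+\cross(\mathcal C)-\cross(\mathcal C\setminus\mathcal T).
\]
The inequality $\Phi(\mathcal C)\ge\Phi(\mathcal C\setminus\mathcal T)$ says that $\sum_{P\in\mathcal T}(|P|-1)\ge4\lambda$. Hence $t\ge4\lambda$, and Lemma~\ref{lem:exchange} gives $t=0$. As $\{z\}$ is not a segment, $\mathcal T$ is empty.
\end{proof}

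\begin{claim}
The vertex $y$ is intact.
\end{claim}
\begin{proof}
Suppose that $y$ is affected, and let $P\in\mathcal C$ be its segment.

Assume first that no intact vertex precedes $y$ on $P$, or that none follows it. As $y$ is unmarked, it has at least $4w(S_P)$ predecessors and at least $4w(S_P)$ successors on $P$. So the number $t\ge1$ of affected vertices of $P$ is at least $4w(S_P)$. Apply Lemma~\ref{lem:splice} to the cell of $P$. By Claims~\ref{cl:cross} and~\ref{cl:intact}, at most $w(S_P)$ errors are discarded. This contradicts Lemma~\ref{lem:exchange}.

Otherwise, let $y_0$ and $y_1$ be the nearest intact vertices of $P$ before and after $y$. Let $J$ be the path from $y_0$ to the parent of $y_1$, and apply Lemma~\ref{lem:shaft}. The set $I=J\setminus\{y_0,z\}$ consists of $t=|J|-2\ge1$ affected vertices. The set $R$ consists of the teeth hanging from $J$, so at most $\omega(J)$ errors are discarded. As $y\in J$ is unmarked, $|J|\ge5\omega(J)+1$. Thus $t\ge\max\{1,5\omega(J)-1\}\ge4\omega(J)$, again contradicting Lemma~\ref{lem:exchange}.
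\end{proof}

Since $y$ is unmarked, $\omega(\{z,y\})=0$, so neither $z$ nor $y$ is in an error. They are true twins in $\cl(T)$, and hence in $G$. As $y$ is intact, $N_{H^*}[y]=N_G[y]\setminus\{z\}$. Adding $z$ to $H^*$ as a true twin of $y$ gives a solution for $G$ of the same cost.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
After either rule, $(T[V^-],B)$ is a sketch of $G-z$ with the same blocks and no new errors. We apply the rules as long as possible, recomputing $M$, $\mathcal C$ and the marks each time. Lemmas~\ref{lem:safe} and~\ref{lem:size} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Theorem~\ref{thm:apx} provides a sketch with $B=\emptyset$ and $|F|\le155\opt(G)$. Proposition~\ref{prop:main} then gives $G'$ with at most $136\cdot155\opt(G)=21080\opt(G)$ vertices. Given $k$, we output $(G',k)$ if $|V(G')|\le21080k$, and a fixed no-instance otherwise.
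\end{proof}

\section{A Kernel for \TPC}\label{sec:comp}

Proposition~\ref{prop:main} already covers completion, so we only need a good sketch. We build it by dynamic programming, one path at a time. The first lemma tells us how to order a path.

\begin{lemma}\label{lem:chain}
Let $N_1,\dots,N_r$ be subsets of a finite set $P$, with positive integer weights $c_1,\dots,c_r$. For a linear order of $P$, let $\beta_i$ be the number of elements of $P\setminus N_i$ that precede some element of $N_i$. One can find in polynomial time an order for which $\sum_ic_i\beta_i$ is at most six times its minimum.
\end{lemma}
\begin{proof}
Minimize $\sum_ic_i\sum_{u\notin N_i}x_{ui}$ over nonnegative variables subject to $p_{uv}+p_{vu}=1$ for distinct $u,v\in P$, and $x_{ui}\ge p_{uv}$ for $u\notin N_i$ and $v\in N_i$. Every order gives a feasible point of value $\sum_ic_i\beta_i$, by letting $p_{uv}$ indicate that $u$ precedes $v$.

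From an optimal point, form a tournament on $P$ in which every arc $u\to v$ has $p_{uv}\ge1/2$. Let $Q_i$ be the set of elements outside $N_i$ with an arc into $N_i$. Then $\sum_ic_i|Q_i|$ is at most twice the optimum of the program. Order $P$ by non-decreasing in-degree.

Every element of $N_i$ has in-degree at most $|N_i|+|Q_i|$. Let $X$ be the set of elements outside $N_i\cup Q_i$ that precede some element of $N_i$, and suppose $X\ne\emptyset$. All elements of $X$ receive arcs from all of $N_i$, and one of them also receives at least $(|X|-1)/2$ arcs from $X$. An element of $N_i$ has no arc from itself, so its in-degree is in fact at most $|N_i|-1+|Q_i|$. Hence
\[
|N_i|+(|X|-1)/2\le|N_i|-1+|Q_i|,
\]
and $|X|\le2|Q_i|$. In either case $\beta_i\le3|Q_i|$.
\end{proof}

The candidate paths come from the sets
\[
U(y)=\{u\in N_G[y]: N_G[u]\text{ is not a proper subset of }N_G[y]\},\qquad y\in V.
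\]
Note that $y\in U(y)$. For the analysis, fix an optimal completion $H^\circ$ of $G$. Call a vertex \emph{clean} if no added edge is incident to it. At most $2\opt(G)$ vertices are not clean.

\begin{lemma}\label{lem:struct}
There is a forest $T^\circ$ representing $H^\circ$ such that $G[T^\circ_v]$ is connected for every $v\in V$, and $U(y)$ is a root path of $T^\circ$ for every clean $y$.
\end{lemma}
\begin{proof}
In any representing forest, each class of true twins of $H^\circ$ is a path. Choose $T^\circ$ so that clean vertices come first in each class.

Suppose $G[T^\circ_v]$ has a component $C$ that avoids $v$. Removing $C$ and attaching $T^\circ[C]$ below the parent of $v$ gives a completion with fewer edges. This is impossible, so $G[T^\circ_v]$ is connected.

Let $y$ be clean, and let $y^*$ be the last clean vertex of its class. We show that $U(y)$ is the set of ancestors of $y^*$ in $T^\circ$. An ancestor $u$ in the class of $y$ is clean, so $N_G[u]=N_G[y]$ and $u\in U(y)$.

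Any other ancestor $u$ has $N_{H^\circ}[u]\supsetneq N_G[y]$. If $N_G[u]\subseteq N_G[y]$, then turning $u$ into a true twin of $y$ would give a cheaper completion. So again $u\in U(y)$.

Every remaining $u\in N_G[y]$ is a proper descendant of $y^*$, and $N_G[u]\subseteq N_{H^\circ}[u]\subseteq N_G[y]$. Equality throughout would make $u$ a clean twin of $y$ that comes after $y^*$. Hence $u\notin U(y)$.
\end{proof}

\begin{lemma}\label{lem:sketch}
One can compute in polynomial time a sketch of $G$ with $|F|+|B|\le8\opt(G)$.
\end{lemma}
\begin{proof}
Call $|F|+|B|$ the \emph{price} of a sketch. A \emph{piece} is the vertex set of a connected component of $G$, or of $G-U(y)$ for some $y$. There are $O(|V|^2)$ pieces. For each piece $C$, in order of increasing size, we store the cheapest of the following sketches of $G[C]$.
\begin{enumerate}
\item Arrange $C$ as a path and make all of it blank. The price is $|C|$.
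\item Take any $y\in C$ such that all components $C_1,\dots,C_r$ of $G[C\setminus U(y)]$ are pieces. Let $P=C\cap U(y)$, and let $N_i$ be the set of vertices of $P$ with a neighbor in $C_i$. This set is nonempty, as $G[C]$ is connected. Order $P$ by Lemma~\ref{lem:chain} with $c_i=|C_i|$, and make it a root path without blank vertices. Attach the stored sketch of each $C_i$ below the last vertex of $N_i$.
\end{enumerate}
Both options give a forest whose graph contains $G[C]$. In the second, the price is $\gamma+\sum_ic_i\beta_i$ plus the prices of the $C_i$. Here $\gamma$ counts the non-edges of $G$ inside $P$ and between each $C_i$ and $N_i$, so it does not depend on the order.

We show by induction that if a piece $C$ has the form $T^\circ_v$, then its price is at most six times the number of edges that $H^\circ$ adds inside $C$, plus the number of vertices of $C$ that are not clean. If $C$ has no clean vertex, the first option suffices.

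Otherwise take a clean $y\in C$. By Lemma~\ref{lem:struct}, $P=C\cap U(y)$ is a path of $T^\circ$ starting at $v$. The subtrees hanging from it are connected in $G$, and have no neighbors outside themselves and $U(y)$. So they are components of $G-U(y)$, and they are exactly the sets $C_i$. Thus the second option is available for $y$.

In $T^\circ$, each $C_i$ lies below all of $N_i$. Therefore, inside $C$, the completion $H^\circ$ adds at least $\gamma+\sum_ic_i\beta^\circ_i$ edges touching $P$, where $\beta_i^\circ$ refers to the order of $P$ in $T^\circ$. Lemma~\ref{lem:chain} and the induction hypothesis for the $C_i$ complete the step.

The components of $G$ are the trees of $T^\circ$. The union of their stored sketches has price at most $6\opt(G)+2\opt(G)$.
\end{proof}

Applying Proposition~\ref{prop:main} to this sketch leaves at most $136\cdot8\opt(G)=1088\opt(G)$ vertices. As for editing, we reject if more than $1088k$ vertices remain. This proves Theorem~\ref{thm:comp}.

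\section{Compression and hardness}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
For either problem, compute the kernel $(G',k)$ and run the algorithm of Theorem~\ref{thm:apx} on $G'$. If it makes more than $155k$ edits, we have a no-instance, since a completion is also an editing. Otherwise $G'$ is determined by a forest on $O(k)$ vertices and a list of $O(k)$ pairs. This takes $O(k\log k)$ bits.

For the lower bound we use two known results. Drange and Pilipczuk~\cite{DP} reduce \textsc{3Sat} with $m$ clauses, in polynomial time, to \TPE{} with $k=O(m)$. Dell and van Melkebeek~\cite{DvM} show that a language $L$ is in $\mathsf{coNP}/\mathsf{poly}$ if, for some polynomially bounded $t=t(s)$, the OR of at most $t$ instances of $L$ of length at most $s$ can be compressed to $O(t\log t)$ bits.

Given $t$ formulas of length at most $s$, rename their variables apart and add one selector variable per formula. This gives a 3-CNF formula with $O(ts)$ clauses that is satisfiable exactly when one of the given formulas is. A compression to $O(k^{1-\varepsilon})$ bits would shrink it to $O((ts)^{1-\varepsilon})$ bits. For $t=s^{\lceil1/\varepsilon\rceil}$ this is $O(t)$, which would put \textsc{3Sat} in $\mathsf{coNP}/\mathsf{poly}$.
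\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \TPE{} and \TPC{} have kernels with linearly many vertices, and that both can be compressed to $O(k\log k)$ bits. The known bounds on the number of vertices are now as follows.

\begin{center}
\begin{tabular}{llll}
Problem & Drange and Pilipczuk~\cite{DP} & Best previous & This paper\\\hline
Editing & $O(k^7)$ & $O(k^2)$~\cite{DuP} & $O(k)$\\
Completion & $O(k^7)$ & $O(k^2)$~\cite{BBCKP} & $O(k)$\\
Deletion & $O(k^7)$ & $O(k^2)$~\cite{DuP} & not improved
\end{tabular}
\end{center}

Two things are missing for deletion. We have no sketch that uses only $O(k)$ deletions. Moreover, the proof of Lemma~\ref{lem:teeth} does not carry over. Moving a stray down may require added edges, while moving it up or splitting it may cost much more than $w(S)$. We end with three questions.
\begin{itemize}
\item Does \TPD{} have a kernel with $O(k)$ vertices?
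\item How far can the approximation factor in Theorem~\ref{thm:apx} be lowered? Any improvement lowers the constant in Theorem~\ref{thm:edit} proportionally.
\item Can local repairs of an approximate solution give a linear kernel for \textsc{Cograph Editing}?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BBCKP} G.~Bathie, N.~Bousquet, Y.~Cao, Y.~Ke and T.~Pierron. (Sub)linear kernels for edge modification problems toward structured graph classes. \emph{Algorithmica} 84, 2022.
\bibitem{Bessy} S.~Bessy, F.~V.~Fomin, S.~Gaspers, C.~Paul, A.~Perez, S.~Saurabh and S.~Thomass\'e. Kernels for feedback arc set in tournaments. \emph{J. Comput. Syst. Sci.} 77, 2011.
\bibitem{BT} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{Cai} L.~Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inf. Process. Lett.} 58, 1996.
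\bibitem{CC} L.~Cai and Y.~Cai. Incompressibility of $H$-free edge modification problems. \emph{Algorithmica} 71, 2015.
\bibitem{CaoChen} Y.~Cao and J.~Chen. Cluster editing: kernelization based on edge cuts. \emph{Algorithmica} 64, 2012.
\bibitem{CFR} D.~Coppersmith, L.~Fleischer and A.~Rudra. Ordering by weighted number of wins gives a good ranking for weighted tournaments. \emph{ACM Trans. Algorithms} 6, 2010.
\bibitem{CPT} C.~Crespelle, R.~Pellerin and S.~Thomass\'e. A quasi-quadratic vertex-kernel for cograph edge editing. \emph{Discrete Appl. Math.}, 2024.
\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.
\bibitem{DFPV} P.~G.~Drange, F.~V.~Fomin, M.~Pilipczuk and Y.~Villanger. Exploring the subexponential complexity of completion problems. \emph{ACM Trans. Comput. Theory} 7, 2015.
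\bibitem{DP} P.~G.~Drange and M.~Pilipczuk. A polynomial kernel for trivially perfect editing. \emph{Algorithmica} 80, 2018. arXiv:1412.7558.
\bibitem{DuP} M.~Dumas and A.~Perez. An improved kernelization algorithm for trivially perfect editing. \emph{IPEC 2023}, LIPIcs 285, 15:1--15:17. arXiv:2306.16899.
\bibitem{DPT} M.~Dumas, A.~Perez and I.~Todinca. A cubic vertex-kernel for trivially perfect editing. \emph{Algorithmica} 85, 2023. arXiv:2105.08549.
\bibitem{Guo} J.~Guo. Problem kernels for NP-complete edge deletion problems: split and related graphs. \emph{ISAAC 2007}.
\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Two edge modification problems without polynomial kernels. \emph{Discrete Optim.} 10, 2013.
\bibitem{NG} J.~Nastos and Y.~Gao. Familial groups in social networks. \emph{Social Networks} 35, 2013.
\bibitem{Picard} J.-C.~Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Sci.} 22, 1976.
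\bibitem{Tsur} D.~Tsur. Subexponential parameterized algorithms for graph modification problems. arXiv:2612.04656, 2026.
\bibitem{Wolk} E.~S.~Wolk. A note on ``The comparability graph of a tree''. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\end{thebibliography}

\end{document}
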